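\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, mathrsfs, fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand\CA{{\mathscr A}}
\newcommand\CB{{\mathscr B}}
\newcommand\CC{{\mathscr C}}
\newcommand\CP{{\mathscr P}}
\newcommand\CT{{\mathscr T}}
\newcommand\CX{{\mathscr X}}
\newcommand\CY{{\mathscr Y}}
\newcommand\BBF{{\mathbb F}}
\newcommand\BBK{{\mathbb K}}
\newcommand\BBP{{\mathbb P}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\fp{{\mathfrak p}}
\newcommand\Der{\operatorname{Der}}
\newcommand\length{\operatorname{length}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{question}[equation]{Question}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
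\newtheorem{example}[equation]{Example}

\begin{document}

\title[The Complexity of Freeness and Inductive Freeness]
{The Complexity of Freeness and Inductive Freeness for Arrangements and Multiarrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A standard way of proving that a hyperplane arrangement is free is to prove that it is inductively free. We show that, unless $\mathrm P=\mathrm{NP}$, this combinatorial property is harder to decide than freeness itself.

On the one hand, inductive freeness is NP-complete, already for free arrangements of rank $3$ over the finite fields of any fixed characteristic. The same is true for Ziegler's canonical multiplicity on restrictions of free arrangements of rank $4$. On the other hand, in every characteristic, freeness of a multiarrangement can be decided with a number of field operations that is polynomial in both its order and its rank. In the free case we give a basis of the module of derivations as explicit quotients of determinants.
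\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many arrangements that are known to be free were shown to be so by adding one hyperplane at a time. We start with the class that this method defines. Notation is explained in Section \ref{sec:prelim}.

\begin{defn}[{\cite[Def.~4.53]{OT92}}]
\label{def:if}
An arrangement $\CA$ is \emph{inductively free} if it is empty, or if for some $H_0\in\CA$ the deletion $\CA'$ and the restriction $\CA''$ are inductively free and $\exp\CA''\subseteq\exp\CA'$.
\end{defn}

Such an arrangement is free, and the property depends only on the intersection lattice. Abe, Terao and Wakefield extended the notion to multiarrangements \cite{ATW08}. Hoge and R\"ohrle determined the reflection arrangements for which Ziegler's canonical multirestriction $(\CA'',\kappa)$ is inductively free \cite{HR17}, and later proved that it is so whenever $\CA$ is inductively free \cite[Thm.~1.3]{HR22}.

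The hardest cases in such classifications are settled by long computer searches through chains of subarrangements. This applies to positive results, such as those for $E_8$ in \cite{BC12} and \cite{HR17}, and to negative ones, such as those for $G_{31}$ in \cite{HR15} and for $G_{33}$ in \cite{HR17}; see also \cite{Slo13}. Freeness in turn is usually tested by computing syzygies in a polynomial ring in $\ell$ variables, whose relevant graded pieces can have dimension exponential in $\ell$. One would like to know whether either effort can be avoided.

\begin{question}
\label{qu:main}
Can inductive freeness be decided in polynomial time? Can freeness?
\end{question}

Unless $\mathrm P=\mathrm{NP}$, the answers are ``no'' and ``yes'', in this order. Our first main result concerns inductive freeness.

\begin{theorem}
\label{thm:hard}
Fix a prime $p$. It is NP-complete to decide whether a given arrangement in $\BBF_q^3$, where $q$ ranges over the powers of $p$, is inductively free. The problem remains NP-hard for arrangements that are known to be free, recursively free and divisionally free.
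\end{theorem}

The lattice of a $3$-arrangement can be computed in polynomial time. So no algorithm recognizes inductive freeness from the lattice in polynomial time, unless $\mathrm P=\mathrm{NP}$. Moreover, unless $\mathrm{NP}=\mathrm{coNP}$, the \emph{failure} of inductive freeness has in general no short, efficiently checkable proof. The problem studied in \cite{HR17} inherits this difficulty.

\begin{corollary}
\label{cor:kappa}
Fix a prime $p$. Given a free $4$-arrangement $\CA$ over a finite field of characteristic $p$ and $H_0\in\CA$, it is NP-complete to decide whether $(\CA'',\kappa)$ is inductively free.
\end{corollary}

The ranks in both statements are the smallest possible, since every multiarrangement of rank at most $2$ is inductively free.

We now turn to freeness. Here the field $\BBK$ is arbitrary. Let $(\CA,\mu)$ be a multiarrangement in $V=\BBK^\ell$ of order $n=|\mu|$. For each flat $X$ of rank $2$ let $d_1^X,d_2^X$ be the non-zero exponents of the localization at $X$, and put
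\[
b_2(\CA,\mu):=\sum_X d_1^Xd_2^X .
\]
This is the local mixed product of \cite{ATW07}. For a simple arrangement it equals $\sum_X(|\CA_X|-1)$.

\begin{defn}
\label{def:matrix}
Enlarging $\BBK$ if necessary, fix $v\in V$ lying on no $H\in\CA$, and scale the defining forms $\alpha_H=\sum_i a_{H,i}x_i$ so that $\alpha_H(v)=1$. For $k\ge0$ and $1\le i\le\ell$, let $c_{k,i}$ be the column of length $n$ with entry
\[
\binom kr\,a_{H,i}\,\alpha_H^{\,k-r}\qquad\text{in row }(H,r),\quad H\in\CA,\ 0\le r<\mu(H),
\]
this entry being $0$ for $r>k$. For $e\in\BBZ_{\ge0}^\ell$ with $\sum_i e_i=n$, let $C_e$ be the $n\times n$ matrix with columns $c_{k,i}$, $k<e_i$, and set $\Delta_e:=\det C_e$. Finally, put $z_{0,i}:=\partial/\partial x_i$ and $z_{k,i}:=0$ for $k>0$, and let $z_e$ be the row with entries $z_{k,i}$, $k<e_i$.
\end{defn}

\begin{theorem}
\label{thm:criterion}
If $\Delta_e\ne0$, then
\begin{equation}
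\label{eq:ineq}
\sum_{i<j}e_ie_j\le b_2(\CA,\mu).
\end{equation}
The multiarrangement $(\CA,\mu)$ is free if and only if equality holds for some $e$ with $\Delta_e\ne0$. For any such $e$ we have $\exp(\CA,\mu)=\{e_1,\ldots,e_\ell\}$, and
\begin{equation}
\label{eq:basis}
\theta_j:=\frac1{\Delta_e}\det\begin{pmatrix}C_e&c_{e_j,j}\\ z_e&z_{e_j,j}\end{pmatrix}\qquad(1\le j\le\ell)
\end{equation}
is a homogeneous basis of $D(\CA,\mu)$.
\end{theorem}

In contrast to Saito's criterion, no derivations have to be found in advance. Nor does one have to search for $e$: a single Gaussian elimination over $\BBK$ yields the only candidate that needs testing, see Proposition \ref{prop:pivots}. This gives our second main result.

\begin{theorem}
\label{thm:easy}
Freeness of $(\CA,\mu)$ can be decided, and in the free case the exponents can be computed, by a deterministic algorithm whose number of field operations is polynomial in $\ell$ and $|\mu|$. Over $\BBQ$, over a fixed number field, and over finite fields, it runs in polynomial time.
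\end{theorem}

In particular, the characteristic polynomial of a free arrangement can be found in polynomial time in unbounded rank. We also obtain an explicit test for Terao's conjecture, which asserts that over a fixed field freeness depends only on the lattice.

\begin{corollary}
\label{cor:terao}
Let $\CA$ and $\CB$ be $\ell$-arrangements with isomorphic lattices, and suppose that $\CA$ is free. Then $\CB$ is free if and only if the determinant $\Delta_e$ of $\CB$ is non-zero for some ordering $e$ of $\exp\CA$.
\end{corollary}

Terao's conjecture fails over $\BBF_{121}$ by an example of Tsujie \cite{Tsu26}, while Anghel and Stan have verified it for up to $18$ complex lines \cite{AS26}. We do not decide it in characteristic $0$. Also, the proof of Theorem \ref{thm:hard} uses finite fields in an essential way, so the following part of Question \ref{qu:main} is left open.

\begin{question}
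Is inductive freeness NP-hard for arrangements in characteristic $0$?
\end{question}

Theorem \ref{thm:criterion} has close relatives. Comparing $b_2$ with products of exponents goes back to Yoshinaga \cite{Yos05} in rank $3$ and to Abe and Yoshinaga \cite{AY13} in general. The latter criterion presupposes that a multiarrangement of rank $\ell-1$ is free. The integers found by our elimination are the splitting type of the logarithmic sheaf on a line. Seen in this way, \eqref{eq:ineq} and its equality case correspond to the Chern class criterion of Elencwajg and Forster \cite{EF80}, combined with the Horrocks type theorem of \cite{AY08}; see the survey \cite{Yos14}. Our proof is direct and uses none of these. Determinants that detect exponents in rank $2$ appear in \cite{WY07}, non-free loci in rank $3$ are computed in \cite{BK23}, and the elimination is the one which gives the Kronecker indices and the Popov form of linear systems theory \cite{Kai80}. We have not found Theorem \ref{thm:easy} or formula \eqref{eq:basis} in the literature.

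Theorem \ref{thm:hard} is an analogue of the NP-completeness of shellability \cite{GPPTW19}. Its proof starts from the freeness of arrangements that cover a finite plane, cf.~\cite{Yos06}. The covering problem we use is reminiscent of the reconstruction problems in discrete tomography \cite{GGP99}.

Section \ref{sec:prelim} collects the facts that we quote. In Section \ref{sec:det} we factor $\Delta_e$ and identify the factor that obstructs freeness. In Section \ref{sec:cover} we encode exact cover problems in free arrangements of rank $3$. The results stated above are deduced in Section \ref{sec:proofs}. No proof relies on a computer calculation.

\section{Recollections and Preliminaries}
\label{sec:prelim}

\subsection{Hyperplane Arrangements}
An \emph{$\ell$-arrangement} $\CA$ is a finite set of linear hyperplanes $H=\ker\alpha_H$ in $V=\BBK^\ell$. Its \emph{flats} are the intersections of its members, and the \emph{rank} of a flat is its codimension. We write $L_2(\CA)$ for the set of flats of rank $2$, and $\CA_X$ for the set of $H\in\CA$ containing a flat $X$. For $H_0\in\CA$, the \emph{deletion} is $\CA'=\CA\setminus\{H_0\}$ and the \emph{restriction} is $\CA''=\CA^{H_0}=\{H\cap H_0\mid H\in\CA'\}$.

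\subsection{Free Multiarrangements}
A \emph{multiarrangement} $(\CA,\mu)$ is an arrangement with a map $\mu:\CA\to\BBZ_{\ge0}$. Hyperplanes of multiplicity $0$ are discarded, and $\CA$ itself is identified with the \emph{simple} multiarrangement where $\mu$ is constantly $1$. The \emph{order} is $|\mu|=\sum_H\mu(H)$, and $\mu_X$ is the restriction of $\mu$ to $\CA_X$. With $S=\BBK[x_1,\ldots,x_\ell]$, put $Q(\CA,\mu)=\prod_H\alpha_H^{\mu(H)}$ and
\[
D(\CA,\mu)=\{\theta\in\Der(S)\mid\theta(\alpha_H)\in\alpha_H^{\mu(H)}S\text{ for all }H\in\CA\}.
\]
We identify $\sum_if_i\,\partial/\partial x_i$ with the column $(f_i)\in S^\ell$. If $D(\CA,\mu)$ is a free $S$-module, then $(\CA,\mu)$ is \emph{free}, and the degrees of the coefficients in a homogeneous basis form the multiset $\exp(\CA,\mu)$. Freeness and exponents are unaffected by field extensions. We write $\doteq$ for equality up to a non-zero scalar.

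\begin{theorem}[{\cite[Thm.~8, Cor.~7]{Zie89}}]
\label{thm:saito}
\leavevmode
\begin{itemize}
\item[(i)] Elements $\theta_1,\ldots,\theta_\ell$ of $D(\CA,\mu)$ form a basis if and only if $\det(\theta_1,\ldots,\theta_\ell)\doteq Q(\CA,\mu)$. In particular, the exponents of a free multiarrangement add up to $|\mu|$.
\item[(ii)] Every multiarrangement of rank at most $2$ is free.
\end{itemize}
\end{theorem}

\subsection{Inductive Freeness}
We use Terao's Addition Deletion Theorem in the following form.

\begin{theorem}[{\cite[Thm.~4.51]{OT92}}]
\label{thm:adddel}
Suppose that $\CA''$ is free with exponents $\{b_1,\ldots,b_{\ell-1}\}$. Then $\CA$ is free with exponents $\{b_1,\ldots,b_{\ell-1},b_\ell\}$ if and only if $\CA'$ is free with exponents $\{b_1,\ldots,b_{\ell-1},b_\ell-1\}$.
\end{theorem}

An arrangement is \emph{recursively free} if it arises as in Definition \ref{def:if}, but with deletions according to Theorem \ref{thm:adddel} allowed as well \cite[Def.~4.60]{OT92}. A $3$-arrangement $\CA$ is \emph{divisionally free} if the characteristic polynomial of some $\CA^H$ divides that of $\CA$ \cite{Abe16}. The roots of the characteristic polynomial of a free arrangement are its exponents \cite[Thm.~4.137]{OT92}.

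Inductive freeness of multiarrangements is defined as in Definition \ref{def:if}. Now deletion lowers $\mu(H_0)$ by one, and $\CA''$ carries the Euler multiplicity \cite[Def.~0.9]{ATW08}. A (multi)arrangement is \emph{additively free} if it can be built from the empty one by raising one multiplicity by $1$ at a time, in such a way that every stage is free.

\begin{lemma}
\label{lem:additive}
For $\ell=3$, an arrangement or a multiarrangement is inductively free if and only if it is additively free.
\end{lemma}

\begin{proof}
The forward implication is clear. If a (multi)arrangement and its deletion are both free, then the restriction is free and its exponents are among those of the deletion, by \cite[Thm.~4.46]{OT92} and \cite[Thms.~0.4, 0.6]{ATW08}. Every (multi)arrangement of rank at most $2$ is inductively free, cf.~\cite[Rem.~2.18]{HR17}. The converse follows by induction on the order.
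\end{proof}

\subsection{Ziegler's Multiplicity and concentrated Multiplicities}
Fix $H_0\in\CA$. Ziegler's \emph{canonical multiplicity} on $\CA''$ is $\kappa(Y)=|\CA_Y|-1$. A multiplicity $\delta$ on $\CA$ is \emph{concentrated at $H_0$} if $\delta(H_0)\ge1$ and $\delta(H)=1$ for all other $H$.

\begin{theorem}[{\cite[Thm.~1.7 and the note after Prop.~2.15]{HR17}}]
\label{thm:delta}
If $\delta$ is concentrated at a hyperplane, then $(\CA,\delta)$ is free if and only if $\CA$ is free.
\end{theorem}

\subsection{Decision Problems}
As an input, a multiarrangement is a list of coefficient vectors in which $\alpha_H$ occurs $\mu(H)$ times. A finite field is given by an irreducible polynomial over its prime field.

A \emph{triple system} $(U,\CT)$ consists of a non-empty finite set $U$ and a set $\CT$ of $3$-element subsets whose union is $U$. An \emph{exact cover} is a subset of $\CT$ that partitions $U$. Deciding whether an exact cover exists is NP-complete \cite[Problem SP2]{GJ79}. Call $(U,\CT)$ \emph{linear} if distinct triples share at most one element. The next lemma is a standard local replacement.

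\begin{lemma}
\label{lem:x3c}
It is NP-complete to decide whether a linear triple system has an exact cover.
\end{lemma}

\begin{proof}
For each triple $\{u_1,u_2,u_3\}$ of a given system introduce six new elements $u_i',u_i''$. Replace the triple by the three triples $\{u_i,u_i',u_i''\}$ and the two triples $\{u_1',u_2',u_3'\}$ and $\{u_1'',u_2'',u_3''\}$. The result is linear. An exact cover of it contains either just the first three or just the last two of these five triples. So exact covers of the two systems correspond to each other.
\end{proof}

\section{A Determinant for Multiarrangements}
\label{sec:det}

We keep the notation of Definition \ref{def:matrix}. Let $t$ be a further variable and let $\epsilon_1,\ldots,\epsilon_\ell$ be the standard basis of $S[t]^\ell$. Consider the $S[t]$-linear map
\[
\pi:S[t]^\ell\longrightarrow\widehat N:=\bigoplus_{H\in\CA}S[t]/(t-\alpha_H)^{\mu(H)},\qquad
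(f_i)_i\longmapsto\Big(\sum_i a_{H,i}f_i\Big)_H .
\]
Write $M$ for its kernel and $N$ for its image. As an $S$-module, $\widehat N$ is free of rank $n$, with basis the classes of $(t-\alpha_H)^r$ for $r<\mu(H)$. By the binomial theorem, $\pi(t^k\epsilon_i)=c_{k,i}$ in this basis. So the $c_{k,i}$ generate $N$ over $S$. We order the pairs $(k,i)$, and with them the columns $c_{k,i}$, lexicographically.

The entry of $c_{k,i}$ in row $(H,r)$ is zero or homogeneous of degree $k-r$. Hence $\Delta_e$, if non-zero, is homogeneous of degree $\sum_i\binom{e_i}2-\sum_H\binom{\mu(H)}2$. Since the $e_i$ and the $\mu(H)$ both add up to $n$, this reads
\begin{equation}
\label{eq:degree}
\deg\Delta_e=\sum_{\{H,H'\}\subseteq\CA}\mu(H)\mu(H')-\sum_{i<j}e_ie_j,
\end{equation}
where the first sum runs over the $2$-element subsets of $\CA$.

The first two lemmas express freeness in terms of $N$.

\begin{lemma}
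\label{lem:free}
Suppose that $(\CA,\mu)$ is free. There is an ordering $d=(d_1,\ldots,d_\ell)$ of its exponents such that
\begin{itemize}
\item[(i)] each $c_{k,i}$ with $k\ge d_i$ is an $S$-linear combination of earlier columns;
\item[(ii)] the columns of $C_d$ form an $S$-basis of $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta_1,\ldots,\theta_\ell$ be a homogeneous basis of $D(\CA,\mu)$ of degrees $d_1\le\cdots\le d_\ell$. It is also an $S[t]$-basis of the module of all $(f_i)\in S[t]^\ell$ such that $\alpha_H^{\mu(H)}$ divides $\sum_ia_{H,i}f_i$ for every $H$. The automorphism $x\mapsto x-tv$, $t\mapsto t$ of $S[t]$ takes $\alpha_H$ to $\alpha_H-t$. Therefore the vectors $\varphi_j:=\theta_j(x-tv)$ form an $S[t]$-basis of $M$.

The degree of $\varphi_j$ in $t$ is at most $d_j$, and its coefficient at $t^{d_j}$ is $\pm\theta_j(v)\in\BBK^\ell$. These $\ell$ vectors are linearly independent by Theorem \ref{thm:saito}(i), because $Q(\CA,\mu)(v)\ne0$. The \emph{leading pair} of a non-zero element $\sum f_{k,i}t^k\epsilon_i$, with $f_{k,i}\in S$, is the largest $(k,i)$ with $f_{k,i}\ne0$. We apply Gaussian elimination to the top coefficients, subtracting from $\varphi_j$ scalar multiples of $t^{d_j-d_i}\varphi_i$ for $i<j$. This gives a basis of $M$ whose leading pairs have distinct second entries. After renumbering and scaling, $\varphi_j$ has leading pair $(d_j,j)$, with coefficient $1$.

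For $k\ge d_j$, the relation $\pi(t^{k-d_j}\varphi_j)=0$ proves (i). It follows that the columns of $C_d$ generate $N$. If $g\in S[t]$ is non-zero of degree $m$ in $t$, then $g\varphi_j$ has leading pair $(m+d_j,j)$. These pairs differ for different $j$, so every non-zero element of $M$ has a leading pair $(k,j)$ with $k\ge d_j$. Thus the columns of $C_d$ are independent over $S$.
\end{proof}

\begin{lemma}
\label{lem:basis}
If the columns of $C_e$ form an $S$-basis of $N$, then \eqref{eq:basis} is a homogeneous basis of $D(\CA,\mu)$, and $\theta_j$ has degree $e_j$.
\end{lemma}

\begin{proof}
Write $c_{e_j,j}=\sum_{i}\sum_{k<e_i}g^j_{k,i}\,c_{k,i}$ with $g^j_{k,i}\in S$. By Cramer's rule, $g^j_{k,i}$ is zero or homogeneous of degree $e_j-k$. Then
\[
\varphi_j:=t^{e_j}\epsilon_j-\sum_i\sum_{k<e_i}g^j_{k,i}\,t^k\epsilon_i
\]
lies in $M$. In row $i$ of the matrix $(\varphi_1,\ldots,\varphi_\ell)$, the diagonal entry is monic of degree $e_i$ in $t$, and the other entries have smaller degree. So the determinant is monic of degree $n$ in $t$. For each $H$, the combination of the rows with coefficients $a_{H,i}$ is divisible by $(t-\alpha_H)^{\mu(H)}$, and hence so is the determinant. We conclude that
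\[
\det(\varphi_1,\ldots,\varphi_\ell)=\prod_H(t-\alpha_H)^{\mu(H)} .
\]
Setting $t=0$ turns the $\varphi_j$ into homogeneous elements of $D(\CA,\mu)$ of degrees $e_j$ with determinant $\pm Q(\CA,\mu)$. They form a basis by Theorem \ref{thm:saito}(i). Finally, $\varphi_j|_{t=0}=z_{e_j,j}-z_eC_e^{-1}c_{e_j,j}$, which equals $\theta_j$ by the Schur complement formula.
\end{proof}

Next we show that in codimension one, $N$ is controlled by the flats of rank $2$. For $X\in L_2(\CA)$, let $\lambda_X$ be a linear form defining the hyperplane $X+\BBK v$. Then $\lambda_X\doteq\alpha_H-\alpha_{H'}$ for any two distinct $H,H'\in\CA_X$. Put
\[
m_X:=\sum_{\{H,H'\}\subseteq\CA_X}\mu(H)\mu(H')-d_1^Xd_2^X .
\]

\begin{lemma}
\label{lem:length}
Let $f\in S$ be irreducible and $\fp=(f)$. Then $(\widehat N/N)_\fp$ has length $\sum m_X$ over $S_\fp$, where the sum is over all $X\in L_2(\CA)$ with $\lambda_X\doteq f$. Each $m_X$ is non-negative.
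\end{lemma}

\begin{proof}
For $\CB\subseteq\CA$, let $N(\CB)\subseteq\widehat N(\CB)$ be the modules attached to $(\CB,\mu|_\CB)$ and $v$. Partition $\CA$ into classes according to the residue of $\alpha_H$ modulo $f$. If $H$ and $H'$ are in different classes, then $\alpha_H-\alpha_{H'}$ is a unit of $S_\fp$, so $t-\alpha_H$ and $t-\alpha_{H'}$ are comaximal in $S_\fp[t]$. By the Chinese remainder theorem, the projection of $\widehat N_\fp$ onto the summand $\widehat N(\CB)_\fp$ of a class $\CB$ is multiplication by an element of $S_\fp[t]$. It therefore preserves $N_\fp$, and
\begin{equation}
\label{eq:crt}
(\widehat N/N)_\fp\cong\bigoplus_{\CB}\big(\widehat N(\CB)/N(\CB)\big)_\fp .
\end{equation}

A class $\{H\}$ contributes $0$, since some $a_{H,i}$ is non-zero. Suppose that a class contains distinct $H,H'$, and let $X=H\cap H'$. Then $f\doteq\alpha_H-\alpha_{H'}\doteq\lambda_X$. The class consists of the hyperplanes whose forms lie in $\alpha_H+\BBK\lambda_X$, so it equals $\CA_X$. Conversely, $\CA_X$ is a class whenever $\lambda_X\doteq f$.

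It remains to find the contribution of $\CA_X$. By Theorem \ref{thm:saito}(ii) and Lemma \ref{lem:free}, the module $\widehat N(\CA_X)/N(\CA_X)$ is the cokernel of a square matrix whose determinant $\Delta$ is non-zero. By \eqref{eq:degree}, $\deg\Delta=m_X$. Over a discrete valuation ring, the length of such a cokernel is the valuation of the determinant. Applying \eqref{eq:crt} to $\CA_X$, we see that $\Delta$ has no irreducible factor other than $\lambda_X$. So $\Delta\doteq\lambda_X^{m_X}$, and the contribution is $m_X$.
\end{proof}

\begin{proposition}
\label{prop:factor}
Suppose that $\Delta_e\ne0$. Then
\[
\Delta_e=g_e\prod_{X\in L_2(\CA)}\lambda_X^{m_X},
\]
where $g_e\in S$ is homogeneous of degree $b_2(\CA,\mu)-\sum_{i<j}e_ie_j$. Moreover, $g_e$ is constant if and only if the columns of $C_e$ form an $S$-basis of $N$.
\end{proposition}

\begin{proof}
Let $N_e\subseteq N$ be the free submodule spanned by the columns of $C_e$. For $\fp=(f)$ as above, the multiplicity of $f$ in $\Delta_e$ is
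\[
\length(\widehat N/N_e)_\fp=\length(\widehat N/N)_\fp+\length(N/N_e)_\fp .
\]
By Lemma \ref{lem:length} we obtain the factorization, and $f$ occurs in $g_e$ with multiplicity $\length(N/N_e)_\fp$. Each $2$-element subset of $\CA$ lies in $\CA_X$ for exactly one $X\in L_2(\CA)$. So \eqref{eq:degree} gives the degree of $g_e$.

If $N_e=N$, then $g_e$ has no irreducible factor. Conversely, let $g_e$ be constant. Then $N_\fp=(N_e)_\fp$ for all $\fp=(f)$. For $c\in N$, the entries of $C_e^{-1}c$ therefore lie in $\bigcap_\fp S_\fp=S$, and so $c\in N_e$.
\end{proof}

We now explain how to find $e$. Let $w\in V$ be such that the scalars $\alpha_H(w)$, $H\in\CA$, are pairwise distinct. Call $(k,i)$ a \emph{pivot} if $c_{k,i}(w)\in\BBK^n$ is not in the span of the earlier columns evaluated at $w$.

\begin{proposition}
\label{prop:pivots}
There is a vector $e=e(w)\in\BBZ_{\ge0}^\ell$ with $\sum_ie_i=n$ such that the pivots are the pairs $(k,i)$ with $k<e_i$. The multiarrangement $(\CA,\mu)$ is free if and only if $\sum_{i<j}e_ie_j=b_2(\CA,\mu)$, and then $\exp(\CA,\mu)=\{e_1,\ldots,e_\ell\}$.
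\end{proposition}

\begin{proof}
Evaluating $\pi$ at $w$ gives a $\BBK[t]$-linear map
\[
\BBK[t]^\ell\to\bigoplus_H\BBK[t]/(t-\alpha_H(w))^{\mu(H)},\qquad t^k\epsilon_i\mapsto c_{k,i}(w).
\]
It maps onto each summand and the moduli are coprime, so it is surjective. Hence there are $n$ pivots. Multiplying a linear relation by $t$ shows that if $(k,i)$ is not a pivot, then neither is $(k+1,i)$. This proves the first claim. Clearly $\Delta_e(w)\ne0$.

If $\sum_{i<j}e_ie_j=b_2(\CA,\mu)$, then $(\CA,\mu)$ is free with exponents $e_i$, by Proposition \ref{prop:factor} and Lemma \ref{lem:basis}. Conversely, let $(\CA,\mu)$ be free and take $d$ as in Lemma \ref{lem:free}. Part (i) of that lemma gives $e_i\le d_i$ for all $i$. Both vectors have sum $n$, so $e=d$. By part (ii) and Proposition \ref{prop:factor}, $g_e$ has degree $0$.
\end{proof}

\begin{example}
For $Q(\CA)=xyz(x+y+z)$, all three pairs $(0,i)$ are pivots. So $e(w)$ is a permutation of $(1,1,2)$ and $\sum_{i<j}e_ie_j=5<6=b_2$. Thus $\CA$ is not free. For $Q(\CA)=xyz(x-y)(x-z)(y-z)$ we have $b_2=11$ and the exponents are $\{1,2,3\}$. Here $\Delta_{e(w)}$ is, up to a scalar, the product of the forms $\lambda_X$ of the four flats with $|\CA_X|=3$.
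\end{example}

\section{Coverings of Finite Projective Planes}
\label{sec:cover}

In this section we view an arrangement in $\BBF_q^3$ as a set of lines in $\BBP^2(\BBF_q)$. We call it a \emph{covering} if every point of $\BBP^2(\BBF_q)$ lies on one of its lines. Note that if $|\CA^H|=m\ge1$, then $\CA^H$ is inductively free with exponents $\{1,m-1\}$. The freeness of coverings is known, cf.~\cite{Yos06}; we include the short argument.

\begin{lemma}
\label{lem:covering}
Let $\CA$ be a covering.
\begin{itemize}
\item[(i)] $\CA$ is recursively free with exponents $\{1,q,|\CA|-q-1\}$.
\item[(ii)] If $\CA$ contains an inductively free covering, then $\CA$ is inductively free.
\item[(iii)] If every covering contained in $\CA$ has at least $2q+1$ lines, then $\CA$ is not inductively free.
\end{itemize}
\end{lemma}

\begin{proof}
If a line $H$ is added to a covering, then all $q+1$ points of $H$ lie on other lines. So the restriction to $H$ has exponents $\{1,q\}$. The $q+1$ lines through a point form an inductively free covering with exponents $\{1,q,0\}$. Add all remaining lines to it, and then delete those not in $\CA$. Theorem \ref{thm:adddel} applies at each step and gives (i). In the same way, (ii) follows from (i) by additions alone.

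For (iii), suppose that $\CA$ is inductively free, and let $\CB\subseteq\CA$ be a smallest inductively free covering. There is $H\in\CB$ such that $\CB\setminus\{H\}$ is inductively free and $\exp\CB^H\subseteq\exp\CB$. By (i), $|\CB^H|-1$ equals $q$ or $|\CB|-q-1$. Both numbers are at least $q$. So every point of $H$ lies on another line of $\CB$, and $\CB\setminus\{H\}$ is a covering. This contradicts the choice of $\CB$.
\end{proof}

Our goal is to attach to a triple system a covering to which (ii) or (iii) applies, according to whether an exact cover exists or not.

\subsection{The Construction}
\label{ssec:construction}
Fix a prime $p$. Let $s=p^2$, $K=\BBF_s$ and $E=\BBF_{s^2}$, and choose $\zeta\in E\setminus K$. We regard $E$ as an affine plane over $K$. Its points $1,\zeta,1+\zeta$ are non-zero and not collinear. Put
\[
E^\circ:=E\setminus\{0,1,\zeta,1+\zeta\},\qquad B_a:=\{(1+c\zeta)a\mid c\in K\}\quad(a\in E^\times).
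\]
Each $B_a$ is a line of $E$ that misses $0$. Every line missing $0$ is of this form, because multiplication by $E^\times$ is transitive on directions, and multiplication by $K^\times$ is transitive on the lines of a given direction that miss $0$. In particular:
\begin{equation}
\label{eq:joined}
\text{any two $K$-linearly independent elements of $E$ lie on a common $B_a$.}
\end{equation}
Since $B_a$ has $s\ge4$ points, all non-zero, we also have
\begin{equation}
\label{eq:meets}
B_a\cap E^\circ\ne\varnothing\quad\text{for all }a\in E^\times .
\end{equation}

Let a linear triple system be given, and let $(U,\CT)$ be the disjoint union of $s$ copies $(U_1,\CT_1),\ldots,(U_s,\CT_s)$ of it. Choose finite fields
\[
K\subseteq F_0\subset F_1\subset F,\qquad[F_1:F_0]=5,\quad[F:F_1]=2,
\]
with $F_0$ as small as possible subject to $|F_0|\ge|U|$. Then $q:=|F|\le(s|U|)^{10}$. Pick distinct $\tau_u\in F_0$ for $u\in U$. Identify $F_1$ with $F_0^5$ as a vector space, and identify $u$ with $(\tau_u,\tau_u^2,\ldots,\tau_u^5)$. Now $U\subseteq F_1$, and by Vandermonde's determinant any six elements of $U$ are affinely independent over $K$.

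For each $T=\{u_1,u_2,u_3\}\in\CT$, let $\psi_T:E\to F_1$ be the $K$-affine map that sends $1,\zeta,1+\zeta$ to $u_1,u_2,u_3$. It is injective.

\begin{lemma}
\label{lem:distinct}
The elements $\psi_T(b)$, for $T\in\CT$ and $b\in E^\circ$, are pairwise distinct and do not lie in $U$.
\end{lemma}

\begin{proof}
Each of them is an affine combination of the elements of $T$ with at least two non-zero coefficients. By affine independence, two affine combinations of at most three elements of $U$ each can only be equal if they have the same non-zero coefficients at the same elements. As the system is linear, two elements of $T$ determine $T$.
\end{proof}

We write $\BBP^2(F)$ as the affine plane $F^2$, with coordinates $(x,y)$, together with the line at infinity. For $T\in\CT$ and $a\in E^\times$ define the line
\[
G_{T,a}:\quad y=\psi_T(a)+\big(\psi_T(\zeta a)-\psi_T(0)\big)\,x .
\]
Its coefficients lie in $F_1$, its slope is non-zero, and it passes through the points
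\begin{equation}
\label{eq:points}
\big(c,\ \psi_T((1+c\zeta)a)\big),\qquad c\in K .
\end{equation}
By \eqref{eq:meets} and Lemma \ref{lem:distinct}, the lines $G_{T,a}$ are pairwise distinct.

\begin{defn}
\label{def:arr}
Fix $\eta\in F\setminus F_1$. Let $\CP$ consist of the line at infinity and the vertical lines $x=c$ for $c\in F\setminus K$. Let $\CX$ consist of
\begin{itemize}
\item[(a)] the horizontal lines $L_g: y=g$, for $g\in F\setminus\big(U\cup(\eta+K)\big)$;
\item[(b)] the lines $G_{T,a}$, for $T\in\CT$ and $a\in E^\times$;
\item[(c)] the $s$ lines $y=x+\eta+b$, for $b\in K$.
\end{itemize}
We put $\CA:=\CP\cup\CX$.
\end{defn}

\subsection{The Coverings contained in $\CA$}
The pencil $\CP$ has $q-s+1$ lines. The set of points that it fails to cover is $K\times F$. Put
\[
R_i:=U_i\cup\bigcup_{T\in\CT_i}\psi_T(E^\circ)\qquad\text{and}\qquad R:=R_1\cup\cdots\cup R_s\subseteq F_1 .
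\]
The sets $R_i$ are disjoint. For $c\in K$, multiplication by $1+c\zeta$ permutes $E^\times$. So \eqref{eq:points} and Lemma \ref{lem:distinct} give the complete list of incidences between $\CX$ and $K\times F$ shown in Table \ref{tab:incidences}. In particular, $\CA$ is a covering.

\begin{table}[ht]\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ll}
\hline
$g$ & lines of $\CX$ through $(c,g)$, for $c\in K$\\
\hline\hline
$g\in U$ & one line $G_{T,a}$ for each $T\in\CT$ containing $g$\\
$g=\psi_T(b)$, $b\in E^\circ$ & $L_g$ and $G_{T,a}$, where $b=(1+c\zeta)a$\\
$g\in\eta+K$ & one line of type (c)\\
all other $g$ & $L_g$\\
\hline
\end{tabular}
\medskip
\caption{Incidences on $K\times F$.}
\label{tab:incidences}
\end{table}

\begin{lemma}
\label{lem:pencil}
Every covering contained in $\CA$ contains $\CP$.
\end{lemma}

\begin{proof}
We find on each line of $\CP$ a point that lies on no other line of $\CA$. All slopes in $\CX$ belong to $F_1$, so on the line at infinity we take the point of slope $\eta$.

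For $c\in F_1\setminus K$ take $(c,\eta)$. There is no line $L_\eta$ in $\CX$. At $x=c$, the lines of type (b) have values in $F_1$, and those of type (c) have values $\eta+c+b\ne\eta$.

For $c\in F\setminus F_1$ consider the points $(c,u)$ with $u\in U$. They lie on no line of type (a). They lie on no line of type (b), since at $x=c$ these lines have values outside $F_1$. The lines of type (c) cover at most $s$ of them, whereas $|U|\ge3s$.
\end{proof}

\begin{proposition}
\label{prop:yes}
If the given triple system has an exact cover, then $\CA$ is inductively free.
\end{proposition}

\begin{proof}
Let $\CT^*$ be an exact cover of $(U,\CT)$. Obtain $\CY$ from $\CX$ by removing the lines $G_{T,a}$ for $T\notin\CT^*$, and the lines $L_{\psi_T(b)}$ for $T\in\CT^*$ and $b\in E^\circ$. By Table \ref{tab:incidences}, each point of $K\times F$ lies on exactly one line of $\CY$. So $\CP\cup\CY$ is a covering, and any two lines of $\CY$ meet on a line of $\CP$.

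The pencil $\CP$ is inductively free with exponents $\{1,q-s,0\}$, and no line of $\CY$ passes through its centre. If we add the lines of $\CY$ one at a time, each restriction therefore has exactly $|\CP|$ points, and so has exponents $\{1,q-s\}$. Hence $\CP\cup\CY$ is inductively free. Now apply Lemma \ref{lem:covering}(ii).
\end{proof}

\begin{proposition}
\label{prop:no}
If the given triple system has no exact cover, then $\CA$ is not inductively free.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:pencil}, a covering contained in $\CA$ has the form $\CP\cup\CY$, where $\CY\subseteq\CX$ covers $K\times F$. Let $\CY_i$ be the set of lines in $\CY$ that meet $K\times R_i$. All $s$ points in which such a line meets $K\times F$ belong to $K\times R_i$. So the $\CY_i$ are disjoint and $|\CY_i|\ge|R_i|$. Equality holds only if each point of $K\times R_i$ is covered exactly once.

Suppose that equality holds for some $i$, and let $T\in\CT_i$. By the second row of Table \ref{tab:incidences}, whenever $b\in B_a\cap E^\circ$, exactly one of $L_{\psi_T(b)}$ and $G_{T,a}$ belongs to $\CY$. Thus, by \eqref{eq:joined}, if $b,b'\in E^\circ$ are linearly independent, then $L_{\psi_T(b)}\in\CY$ if and only if $L_{\psi_T(b')}\in\CY$. The same holds if $b$ and $b'$ are dependent, because $|E^\circ|=s^2-4>s-1$ and so some element of $E^\circ$ is independent of both. In view of \eqref{eq:meets}, $\CY$ contains either all the lines $G_{T,a}$, $a\in E^\times$, or none of them.

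By the first row of the table, the triples $T\in\CT_i$ of the former kind form an exact cover of $(U_i,\CT_i)$. This contradicts the hypothesis. Hence $|\CY_i|\ge|R_i|+1$ for all $i$. The points $(0,g)$ with $g\notin R$ require $q-|R|$ further lines. Altogether $|\CY|\ge q+s$, and
\[
|\CP\cup\CY|\ge(q-s+1)+(q+s)=2q+1 .
\]
The claim follows from Lemma \ref{lem:covering}(iii).
\end{proof}

\section{Proofs of Theorems \ref{thm:hard}, \ref{thm:criterion} and \ref{thm:easy}}
\label{sec:proofs}

We treat freeness first, as Theorem \ref{thm:easy} is used to verify chains of free multiplicities.

\subsection{Freeness}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Inequality \eqref{eq:ineq} says that the polynomial $g_e$ of Proposition \ref{prop:factor} has non-negative degree. If equality holds, then the columns of $C_e$ form a basis of $N$, and Lemma \ref{lem:basis} gives freeness, the exponents and the basis \eqref{eq:basis}. If $(\CA,\mu)$ is free, then the vector $d$ of Lemma \ref{lem:free} satisfies $\Delta_d\ne0$, and $g_d$ is constant by Proposition \ref{prop:factor}.
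\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:easy}]
We may assume that $n=|\mu|\ge1$. Let $Z$ be a set of $\ell n^2$ elements of $\BBK$. If $\BBK$ is too small, we first pass to its smallest extension that is large enough. This has fewer than $\ell^2n^4$ elements and can be found by exhaustive search.

A non-zero linear form vanishes on at most $\ell-1$ of the vectors $(1,\tau,\ldots,\tau^{\ell-1})$, $\tau\in Z$. By trying these vectors we find $v$ with $\alpha_H(v)\ne0$ for all $H$. We rescale the forms, and in the same way find $w$ with $\alpha_H(w)\ne\alpha_{H'}(w)$ for all $H\ne H'$.

Next we list the sets $\CA_X$ for $X\in L_2(\CA)$, by testing triples of forms for linear dependence. There are at most $\binom n2$ of them. For $(\CA,\mu)$ and for each $(\CA_X,\mu_X)$ we compute the vector $e(w)$ of Proposition \ref{prop:pivots}. All pivots have $k<n$, so each of these computations is a Gaussian elimination on a matrix over $\BBK$ with at most $n$ rows and $\ell n$ columns. The localizations are free, so for them $e(w)$ consists of the exponents. This yields $b_2(\CA,\mu)$. Proposition \ref{prop:pivots} now decides freeness and gives the exponents.

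The number of field operations is polynomial in $\ell$ and $n$, which also settles the case of finite fields. Over $\BBQ$ take $Z=\{1,\ldots,\ell n^2\}$. All matrix entries then have polynomial bit length, and ranks of rational matrices can be computed in polynomial time \cite{Edm67}. A fixed number field is reduced to this case by its regular representation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:terao}]
Let $e$ be an ordering of $\exp\CA$. Then $\sum_{i<j}e_ie_j=b_2(\CA)=b_2(\CB)$ by Theorem \ref{thm:criterion}. So if the determinant $\Delta_e$ of $\CB$ is non-zero, then $\CB$ is free. Conversely, if $\CB$ is free, then $\exp\CB=\exp\CA$, since the characteristic polynomials agree. Lemma \ref{lem:free} provides an ordering with non-zero determinant.
\end{proof}

\subsection{Inductive Freeness}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
By Lemma \ref{lem:additive}, inductive freeness of a (multi)arrangement in dimension $3$ is certified by a chain of free multiplicities. Such a chain can be verified in polynomial time by Theorem \ref{thm:easy}. So the problem is in NP.

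Given a linear triple system, form the arrangement $\CA$ of Definition \ref{def:arr}. For fixed $p$, the number $q$ is polynomial in the size of the system. So the fields in \S\ref{ssec:construction} can be built by exhaustive search, and $\CA$ can be written down in polynomial time. By Propositions \ref{prop:yes} and \ref{prop:no}, $\CA$ is inductively free if and only if the system has an exact cover. NP-hardness follows from Lemma \ref{lem:x3c}.

In either case, $\CA$ is recursively free, and in particular free, with exponents $\{1,q,|\CA|-q-1\}$, by Lemma \ref{lem:covering}(i). If $H=L_{\psi_T(b)}$ with $b\in E^\circ$, then every point of $H$ lies on another line of $\CA$, by Table \ref{tab:incidences}. So $\exp\CA^H=\{1,q\}$, and $\CA$ is divisionally free.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kappa}]
Membership in NP was shown in the previous proof. For hardness, let $\CB$ be a free $3$-arrangement, fix $H\in\CB$, and define $\CA$ by
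\[
Q(\CA)=Q(\CB)\,x_4\,(x_4-\alpha_H).
\]
Deleting $\ker(x_4-\alpha_H)$ from $\CA$ leaves a product with exponents $\exp\CB\cup\{1\}$, and the restriction to this hyperplane is isomorphic to $\CB$. So $\CA$ is free by Theorem \ref{thm:adddel}. For $H_0=\ker x_4$ we have $(\CA'',\kappa)=(\CB,\delta)$, where $\delta$ is concentrated at $H$ and $\delta(H)=2$.

We claim that $(\CB,\delta)$ is additively free if and only if $\CB$ is. By Theorem \ref{thm:delta}, a chain of free arrangements ending at $\CB$ can be extended by $(\CB,\delta)$. Conversely, every member of a chain of free multiplicities ending at $\delta$ is simple or concentrated at $H$ on its support. By Theorem \ref{thm:delta} these supports are free, and after omitting a repetition they form a chain for $\CB$. The corollary now follows from Lemma \ref{lem:additive} and Theorem \ref{thm:hard}.
\end{proof}

\end{document}
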